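\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Pfaffian point processes and partial information]{Conditional measures for Pfaffian point processes: conditioning on partial information}
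\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all observations of the configuration in a bounded set, deterministic or noisy, under which conditional measures of Pfaffian point processes remain Pfaffian, and we compute the conditional kernels. The deterministic ones are exactly the observations of stopping sets. We also solve the problem for each of the sine, Airy and Bessel processes with $\beta=1$ and $\beta=4$ individually.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Pfaffian point processes}
Let $E$ be a locally compact Polish space with a Radon measure $\mu$. A set is called bounded if it is relatively compact. For a Borel set $D\subset E$, let $\Conf(D)$ be the space of subsets of $D$ that have finite intersection with every bounded set.

A \emph{kernel} is a Borel map $\K\colon E^2\to M_2(\C)$ with $\K(x,y)^t=-\K(y,x)$. A random configuration $X$ is \emph{Pfaffian} with kernel $\K$ and reference measure $\mu$ if its correlation functions with respect to $\mu$ are
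\[
\rho_n(x_1,\dots,x_n)=\Pf[\K(x_i,x_j)]_{i,j=1}^n .
\]
Write $\|\cdot\|$ for the largest modulus of the entries of a matrix. The kernel and the process are called \emph{admissible} if, for all bounded $D$,
\begin{equation}\label{adm}
\int_D\|\K(x,x)\|\,d\mu+\iint_{D^2}\|\K(x,y)\|^2\,d\mu\,d\mu<\infty .
\end{equation}
Locally trace class kernels and locally bounded kernels are admissible.

It is convenient to attach to each point $x$ two \emph{modes} $x^1,x^2$ and to put $\pr{x^i,y^j}=\K_{ij}(x,y)$. For a word $w=a_1\dots a_{2n}$ in modes, let $\Pf(w)=\Pf[\pr{a_i,a_j}]$. Inside a word, a point $x$ stands for $x^1x^2$, and a finite set stands for the list of its points in any order. For a complex measure $\lambda$, the \emph{Fredholm Pfaffian minors} are
\[
\Omega_\lambda(w)=\sum_{k\ge0}\frac1{k!}\int\Pf(w\,s_1\dots s_k)\,\lambda(ds_1)\cdots\lambda(ds_k).
\]
Their convergence and basic identities are proved in Appendix~\ref{app:minors}.

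\begin{ex}[The classical processes]\label{ex:classical}
Let $\mu$ be the Lebesgue measure. In the \emph{sine} and \emph{Airy} cases, take $E=\R$, take $\psi(x)=\pi^{-1/2}\sin x$ and $\psi(x)=\operatorname{Ai}(-x)$ respectively, and put
\[
K_2(x,y)=\frac{\psi(x)\psi'(y)-\psi'(x)\psi(y)}{x-y}.
\]
In the \emph{Bessel} case, take $E=(0,\infty)$ and $\psi=J_\alpha$, where $\alpha$ is the parameter of the process, and put
\[
K_2(x,y)=x\,\frac{\psi(x)\,y\psi'(y)-x\psi'(x)\,\psi(y)}{x^2-y^2}.
\]
Let $\beta\in\{1,4\}$, $(c_1,\varepsilon_1)=(1,1)$ and $(c_4,\varepsilon_4)=(\frac12,0)$. Set $K_\beta=K_2$ in the sine case, and otherwise
\[
K_\beta(x,y)=K_2(x,y)+\frac{\psi(y)}2\Big(\varepsilon_\beta-\int_{\inf E}^x\psi(t)\,dt\Big).
\]
The function $\kappa(x,y)=\int_x^yK_\beta(x,t)\,dt$ is smooth and antisymmetric. The kernels
\[
\K=c_\beta\mathcal D\kappa+\K_0,\qquad
\mathcal D\kappa=\begin{bmatrix}\kappa&\partial_y\kappa\\ \partial_x\kappa&\partial_x\partial_y\kappa\end{bmatrix},\quad
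\K_0=\begin{bmatrix}-\frac{\varepsilon_\beta}2\sgn(y-x)&0\\0&0\end{bmatrix},
\]
define, up to a change of coordinate, the orthogonal ($\beta=1$) and symplectic ($\beta=4$) sine, Airy and Bessel processes; see \cite[Section 3.9]{AGZ} and \cite{BNQ}.
\end{ex}

\subsection{Observations of a bounded domain}
Fix a bounded Borel set $B$ and write $\mu_B=\mu|_B$. Bufetov, Cunden and Qiu \cite[Theorem 1.5]{BCQ} proved, for bounded locally trace class kernels, that the conditional law of $X\setminus B$ given $X\cap B$ is Pfaffian, and they found its kernel. Related results are due to Soshnikov \cite{Sos}, Borodin and Rains \cite{BR} and Koshida \cite{Kos}; for determinantal processes see \cite{BQS}. We ask what else may replace $X\cap B$ in that theorem.

An \emph{observation} is a Markov kernel $\Pi$ from $\Conf(B)$ to a standard Borel space. Its outcome $Y$ is sampled, given $X$, from $\Pi(X\cap B,\cdot)$.

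For a finite measure $\nu$ on $B$, let $\Lambda_\nu$ be the measure on $\Conf(B)$ obtained by restricting $\sum_{k\ge0}\nu^{\otimes k}/k!$ to tuples of distinct points and forgetting the order. Put $\Lambda=\Lambda_{\mu_B}$. If $\mu$ has no atoms, then $\Lambda$ is a multiple of the Poisson law. Disintegrate
\[
\Lambda(dT)\,\Pi(T,d\eta)=\sigma(d\eta)\,m_\eta(dT),
\]
where the $m_\eta$ are probability measures. They depend on the observation, but not on the Pfaffian process.

\begin{dfn}
A nonzero finite measure on $\Conf(B)$ is \emph{elementary} with data $(T,\nu)$ if it is proportional to the image of $\Lambda_\nu$ under $S\mapsto T\cup S$. Here $T\in\Conf(B)$, and $\nu$ is a finite measure on $B\setminus T$, possibly singular with respect to $\mu$.
\end{dfn}

In other words, an elementary measure describes a Poisson process together with independently occupied fixed sites.

\begin{thm}\label{thm:kernel}
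Let $X$ be an admissible Pfaffian process. For almost every outcome $\eta$ such that $m_\eta$ is elementary, with data $(T,\nu)$, the following holds. Conditionally on $Y=\eta$, we have $X\supset T$, and $X\setminus T$ is a Pfaffian process on $E$ with reference measure $\nu+\mu|_{E\setminus B}$ and kernel
\begin{equation}\label{kernel}
\K^\eta_{ij}(x,y)=\frac{\Omega_{\nu-\mu_B}(T\,x^iy^j)}{\Omega_{\nu-\mu_B}(T)} .
\end{equation}
\end{thm}

\begin{ex}
If $Y=X\cap B$, then $T=X\cap B$ and $\nu=0$. In quaternion notation, the identities \eqref{wick} and \eqref{dyson} turn \eqref{kernel} into $K^\eta(1-\chi_BK^T)=K^T$, where $K^T$ is the Palm kernel. This is the kernel of \cite[Theorem 1.5]{BCQ}, now obtained under the weaker assumption \eqref{adm}.
\end{ex}

\begin{ex}[Missing and spurious points]
Let $\mu$ have no atoms. Detect each $x\in X\cap B$ independently with probability $\tau(x)$. Let $Y$ consist of the detected points and of an independent Poisson process of finite intensity $c(x)\mu_B(dx)$. By the marking theorem for Poisson processes, $m_\eta$ is elementary with
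\[
T=\{x\in\eta:c(x)=0\},\qquad \nu=(1-\tau)\mu_B+\sum_{x\in\eta\setminus T}\frac{\tau(x)}{c(x)}\,\delta_x .
\]
For determinantal processes, the case $c=0$ is due to Claeys and Glesner \cite{CG}.
\end{ex}

Our main result is that Theorem~\ref{thm:kernel} covers all possible observations. Say that an observation \emph{preserves the Pfaffian property} if, for every admissible Pfaffian process, the conditional law of $X\setminus B$ given $Y$ is almost surely Pfaffian. Here and below, the conditional law is allowed any kernel, admissible or not, and any $\sigma$-finite reference measure.

\begin{thm}\label{thm:main}
Assume that $E\setminus B$ contains eight disjoint Borel sets of positive measure. An observation preserves the Pfaffian property if and only if $m_\eta$ is elementary for $\sigma$-almost every $\eta$.
\end{thm}

Some assumption on $E\setminus B$ is needed, since every process on a single site is Pfaffian.

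\subsection{Stopping sets}
Modulo $\Lambda$-null sets, every sub-$\sigma$-algebra $\mathcal G$ of the Borel $\sigma$-algebra of $\Conf(B)$ is generated by one real Borel function. It therefore defines a deterministic observation.

A \emph{stopping set} is a map $T\mapsto W(T)\subset B$ such that $\{(x,T):x\in W(T)\}$ is Borel and
\begin{equation}\label{stop}
W\big((T\cap W(T))\cup(T'\setminus W(T))\big)=W(T)\quad\text{for $\Lambda^{\otimes2}$-a.e. }(T,T').
\end{equation}
An example is the part of $B$ swept by a growing ball until it has met $k$ particles. For stopping sets and the strong Markov property of Poisson processes, see Last and Molchanov \cite{LM,LM2}.

\begin{thm}\label{thm:stop}
Under the assumption of Theorem~\ref{thm:main}, conditioning on $\mathcal G$ preserves the Pfaffian property if and only if there is a stopping set $W$ such that $\mathcal G$ is generated, modulo $\Lambda$-null sets, by $T\mapsto T\cap W(T)$.
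\end{thm}

\subsection{Conditional measures of the classical processes}
A particular process may stay Pfaffian under more observations than the whole class does. We decide when this happens for the six processes of Example~\ref{ex:classical}.

A \emph{form} on a complex vector space is a sequence $\Gamma=(\Gamma^{(2k)})_{k\ge0}$ of alternating $2k$-linear functionals. Borrowing Cartan's term for spinors, we call it \emph{pure} if, on each finite-dimensional subspace, it is a limit of forms $c\Pf[A(\phi_i,\phi_j)]$ with $c\in\C$ and $A$ bilinear and alternating.

Suppose that $B$ is a compact interval. Adjoin an isolated point $*$ on its left, and set $\widehat T=T$ if $\#T$ is even and $\widehat T=T\cup\{*\}$ otherwise. A finite measure $m$ on $\Conf(B)$ defines a form on $C(B\sqcup\{*\})$ by
\[
\mathcal M_m(h_1,\dots,h_{2k})=\int_{\widehat T=\{t_1<\dots<t_{2k}\}}\det[h_i(t_j)]\;m(dT).
\]
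If $m=F\Lambda$ and $F(\emptyset)=1$, then de Bruijn's formula (see \cite[Section 1]{Rains}) shows that $\mathcal M_m$ is pure exactly when
\begin{equation}\label{scalar}
F(T)=\Pf[a(s,t)]_{s,t\in\widehat T}\quad\text{for almost every }T,
\end{equation}
for some scalar antisymmetric function $a$, the points being listed in increasing order.

\begin{thm}\label{thm:classical}
Let $X$ be the sine, Airy or Bessel process with $\beta\in\{1,4\}$. If $\beta=1$, assume that $B$ is a compact interval. For every observation, the law of $Y$ is equivalent to $\sigma$. For almost every $\eta$, the conditional law of $X\setminus B$ given $Y=\eta$ is Pfaffian if and only if
\begin{enumerate}
\item[(i)] $m_\eta$ is elementary, when $\beta=4$;
\item[(ii)] $\mathcal M_{m_\eta}$ is pure, when $\beta=1$.
\end{enumerate}
\end{thm}

Thus any one of the three symplectic processes can replace the class of all Pfaffian processes on its phase space in Theorems \ref{thm:main} and \ref{thm:stop}. The orthogonal processes admit strictly more observations.

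\begin{cor}\label{cor:count}
Let $X$ be one of the six processes, let $B$ be a nondegenerate compact interval, and let $\emptyset\ne\mathcal N\subset\Z_{\ge0}$. The law of $X\setminus B$ conditioned on $\#(X\cap B)\in\mathcal N$ is Pfaffian if and only if $\mathcal N$ is one of the sets
\[
\{0\},\ \Z_{\ge0}\quad(\beta=4);\qquad
\{0\},\ \{1\},\ \{0,1\},\ 2\Z_{\ge0},\ 2\Z_{\ge0}+1,\ \Z_{\ge0}\quad(\beta=1).
\]
\end{cor}

\begin{rmk}
The sufficiency in (ii) is an infinite-volume relative of Rains' theorem on densities of the form determinant times Pfaffian \cite[Theorem 1.1]{Rains}. For necessity, all conceivable kernels have to be excluded. We do this by counting tangent vectors to the variety of Pfaffian processes on a finite set, which was introduced in \cite{BR}. The argument is close in spirit to the theorem of \cite{HJKSY} that every pure non-Gaussian fermionic state makes matchgate circuits universal. We do not treat unbounded $B$, nor the individual processes with $\beta=2$.
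\end{rmk}

\section{Correlation kernels of the conditional measures}
In this section we prove Theorem~\ref{thm:kernel}. The symbol $\sum^*$ denotes summation over ordered tuples of distinct points.

\begin{lem}\label{lem:bayes}
Let $X$ be admissible and put $Z_\eta=\int\Omega_{-\mu_B}(T)\,m_\eta(dT)$. The law of $Y$ is $Z_\eta\,\sigma(d\eta)$. For $\sigma$-almost every $\eta$, all $n$ and all Borel $F,f\ge0$,
\begin{multline}\label{bayes}
Z_\eta\,\E\Big[F(X\cap B)\sum^*_{x_1,\dots,x_n\in X\setminus B}f(x_1,\dots,x_n)\,\Big|\,Y=\eta\Big]\\
=\int m_\eta(dT)\,F(T)\int_{(E\setminus B)^n}f(x)\,\Omega_{-\mu_B}(T\,x_1\dots x_n)\,\mu^{\otimes n}(dx),
\end{multline}
where the left side is read as $0$ if $Z_\eta=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:conv}, the number of particles in a bounded set has all exponential moments. For bounded $F$, inclusion--exclusion gives $F(X\cap B)=\sum(-1)^{\#S}F(T)$, the sum being over disjoint $S,T\subset X\cap B$. Multiply by $\sum^*f$, with $f$ bounded and of bounded support, and take expectations term by term.

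It follows that $X\cap B$ has density $j(T)=\Omega_{-\mu_B}(T)$ with respect to $\Lambda$. Moreover, let $\P(\cdot\,|\,T)$ be the law of $X\setminus B$ given $X\cap B=T$. Then, for $\Lambda$-almost every $T$, the measure $j(T)\P(\cdot\,|\,T)$ has correlation functions $\Omega_{-\mu_B}(T\,x_1\dots x_n)$. The exceptional set of $T$ is $m_\eta$-null for $\sigma$-almost every $\eta$. It remains to note that $(Y,X\cap B,X\setminus B)$ has law $\sigma(d\eta)\,m_\eta(dT)\,j(T)\,\P(dX'\,|\,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For bounded $D$, the function
\[
S\mapsto\sum_{s\in S}\Big(\|\K(s,s)\|+\int_D\|\K(s,x)\|^2\mu(dx)\Big)+\sum^*_{s,s'\in S}\|\K(s,s')\|^2
\]
is $\Lambda$-integrable. So for almost every $\eta$ it is $m_\eta$-integrable for all $D$. Let $m_\eta$ be elementary with data $(T,\nu)$, and consider the contributions of the configurations $T$, $T\cup\{s\}$ and $T\cup\{s,s'\}$. They show that \eqref{adm} holds with $\mu+\nu+\sum_{t\in T}\delta_t$ in place of $\mu$; the diagonal part of the double integral is at most the square of the single integral. Hence Appendix~\ref{app:minors} applies to the measure $\nu+\mu_B$, for words formed from $T$ and from $(\mu+\nu)$-almost all points.

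Take $F(S)=\sum^*_{t_1,\dots,t_l\in S\setminus T}g(t_1,\dots,t_l)$ in \eqref{bayes}. A Pfaffian with a repeated point vanishes, so the restriction to distinct points in $\Lambda_\nu$ can be dropped. By \eqref{add}, $Z_\eta$ is a positive multiple of $\Omega_{\nu-\mu_B}(T)$, and the conditional correlation function of $X\setminus T$ with respect to $\nu+\mu|_{E\setminus B}$ is
\[
\Omega_{\nu-\mu_B}(T\,t_1\dots t_l\,x_1\dots x_n)\big/\Omega_{\nu-\mu_B}(T).
\]
The denominator is positive for almost every outcome. By \eqref{wick}, this ratio is the Pfaffian of the kernel \eqref{kernel}.
\end{proof}

\section{Observations that preserve the Pfaffian property}

\subsection{Two lemmas}
Let $\theta_1,\theta_2,\dots$ be anticommuting variables, and let $\theta_J$ be the product of the $\theta_j$, $j\in J$, in increasing order. For a word $u$ of even length and modes $b_1,\dots,b_r$,
\begin{equation}\label{gen}
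\sum_J\Pf(u\,b_J)\,\theta_J=e^A\sum_{v\subset u}\sgn(u\setminus v,v)\,\Pf(u\setminus v)\prod_{a\in v}f_a ,
\end{equation}
where $A=\sum_{j<l}\pr{b_j,b_l}\theta_j\theta_l$ and $f_a=i\sum_j\pr{a,b_j}\theta_j$. Both sums run over subsets of even size, and the sign is that of the shuffle. To see this, sort the matchings according to the subword $v$ of modes of $u$ that are matched with some $b_j$. In particular, $e^A=\sum_J\Pf(b_J)\theta_J$.

For a polynomial $\omega$ in $\theta_1,\dots,\theta_{2n}$, let $\diag\omega\in\C^{2^n}$ be the vector of coefficients of the monomials $\prod_{j\in S}\theta_{2j-1}\theta_{2j}$, $S\subset\{1,\dots,n\}$. Let $\V_n$ be the Zariski closure of the set of vectors $c\diag e^A$, with $c\in\C$ and $A$ quadratic. It is an irreducible cone of dimension at most $1+n(2n-1)$. A vector $v$ is \emph{tangent} at $p\in\V_n$ if $dG_p(v)=0$ for every polynomial $G$ vanishing on $\V_n$.

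Suppose that a process has correlation functions $\rho$ with respect to $\mu$ and is Pfaffian with some reference measure $\mu'$. It is then Pfaffian with reference measure $\mu$: multiply the kernel by $\sqrt{h(x)h(y)}$, where $h$ is the density of the absolutely continuous part of $\mu'$. Consequently
\begin{equation}\label{inV}
(\rho(x_S))_S\in\V_n\quad\text{for $\mu^{\otimes n}$-almost every }(x_1,\dots,x_n).
\end{equation}

\begin{lem}\label{lem:tangent}
Let $Q\ne0$ be an even polynomial in $r$ anticommuting variables whose lowest degree is $2k\ge4$. Let $n$ be so large that $\binom{n+1}{2k}>1+n(2n-1)$; for $k=2$ one may take $n=8$. Then there are a quadratic $A$ and linear $f_1,\dots,f_r$ in $\theta_1,\dots,\theta_{2n}$ such that $\diag(e^AQ(f_1,\dots,f_r))$ is not tangent to $\V_n$ at $\diag e^A$.
\end{lem}

\begin{proof}
Choose a monomial of $Q$ of degree $2k$, and put $f_l=0$ for the variables not occurring in it. In this way $Q(f)$ can be made equal to any monomial of degree $2k$ in $\theta$. If the lemma fails, then for every $A$ the linear map $\xi\mapsto\diag(e^A\xi)$, on homogeneous polynomials of degree $2k$, takes values in the tangent space at $\diag e^A$. For generic $A$ this point is smooth, so the rank of the map is at most $1+n(2n-1)$. By semicontinuity the bound holds for all $A$.

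Take $A=\sum_{j<n}\theta_{2j}\theta_{2j+1}$. Let $S\subset\{1,\dots,n\}$ have exactly $k$ maximal runs $[i_1,j_1],\dots,[i_k,j_k]$ of consecutive integers, and put $\xi=\prod_l\theta_{2i_l-1}\theta_{2j_l}$. Consider a term of $e^A\xi=\xi\prod_j(1+\theta_{2j}\theta_{2j+1})$ that contains, for each $j$, both or neither of $\theta_{2j-1},\theta_{2j}$. This requirement determines successively, for $j=1,2,\dots$, whether the factor $\theta_{2j}\theta_{2j+1}$ is used: it is used exactly when $i_l\le j<j_l$ for some $l$. So $\diag(e^A\xi)$ is, up to sign, the coordinate vector of $S$. There are $\binom{n+1}{2k}$ such sets $S$, a contradiction.
\end{proof}

Let $m\ne0$ be a finite measure on $\Conf(B)$, and let $U_1,\dots,U_N\subset B$ be disjoint. Let $p_S$ be the mass of the configurations that consist of exactly one point in each $U_j$, $j\in S$, and of nothing else. Put $p(z)=\sum_Sp_S\prod_{j\in S}z_j$. Fix a countable base of the topology of $B$ that is closed under finite intersections.

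\begin{lem}\label{lem:product}
Suppose that, for all disjoint basic sets $U_1,\dots,U_N$,
\begin{equation}\label{prod}
p\,\partial_i\partial_jp=\partial_ip\,\partial_jp\qquad(i\ne j).
\end{equation}
Then $m$ is elementary.
\end{lem}

\begin{proof}
Where $p\neq0$, the mixed derivatives of $\log p$ vanish. Hence $p$ is a product of polynomials in one variable, and
\begin{equation}\label{modular}
p_Sp_{S'}=p_{S\cap S'}\,p_{S\cup S'} .
\end{equation}
Give the space of $n$-point configurations its natural topology for each $n$. Let $T$ be a configuration of least cardinality in the support of $m$, and let $T'$ be any configuration in the support. Apply \eqref{modular} to disjoint neighbourhoods of the points of $T\cup T'$. We find that $m$ charges configurations with $\#(T\cap T')$ points, so $T\subset T'$. In particular $m\{T\}>0$, and we normalise this mass to $1$.

Define $\nu$ on $B\setminus T$ by $\nu(U)=m\{T\cup\{x\}:x\in U\}$. Let $U_1,\dots,U_l$ be disjoint basic sets avoiding a neighbourhood of $T$. Add small neighbourhoods of the points of $T$ to the family and iterate \eqref{modular}. This gives
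\[
m\{T\cup\{x_1,\dots,x_l\}:x_j\in U_j\}=\nu(U_1)\cdots\nu(U_l).
\]
These boxes form a countable base, closed under intersections, of the space of $l$-tuples of distinct points of $B\setminus T$. So $m$ is elementary with data $(T,\nu)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:stop}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from Theorem~\ref{thm:kernel}. For necessity, fix disjoint basic sets $U_1,\dots,U_N\subset B$ and disjoint bounded sets $D_1,\dots,D_8\subset E\setminus B$ of positive measure. Call these $N+8$ sets cells, and let $D$ be their union.

Let $L$ be a rational antisymmetric matrix made of $2\times2$ blocks indexed by pairs of cells. Assume that $\Pf L_S>0$ for every set $S$ of cells. This is a nonempty open condition on real matrices. Regard $L$ as a kernel that is constant on products of cells and zero elsewhere. Its Pfaffians are nonnegative, and they vanish on configurations with two points in one cell. So $\Pf(X)\Lambda_{\mu|_D}(dX)$ can be normalised to a probability measure. Its correlation functions are $\Omega_{\mu|_D}(x_1\dots x_n)/\Omega_{\mu|_D}(\emptyset)$. By \eqref{wick} it is a Pfaffian process with a bounded kernel of finite rank.

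Let $p$ be the polynomial attached to $m_\eta$ and to $U_1,\dots,U_N$. We prove \eqref{prod} for $\sigma$-almost every $\eta$, and may assume $p\ne0$. On this set of $\eta$, the law of $Y$ is equivalent to $\sigma$. Given $Y=\eta$, the density of $X\setminus B$ at a configuration that occupies the set $S$ of outer cells is proportional to
\[
q_S=\sum_{S'}p_{S'}\Pf L_{S'\cup S}>0,
\]
where $S'$ runs over sets of inner cells.

By assumption this law is Pfaffian. Choose typical points $x_j\in D_j$. By inclusion--exclusion, $q_S$ is proportional to $\Omega_\lambda(x_S)$, computed from the conditional kernel with $\lambda=-\sum_j\mu(D_j)\delta_{x_j}$. Since $q_\emptyset>0$, \eqref{wick} gives $q\in\V_8$. For almost every $\eta$ this holds for all our countably many matrices $L$. They are Zariski dense, so $q\in\V_8$ for every complex antisymmetric $L$.

Now take the inner part of $L$ block diagonal, with blocks $\big[\begin{smallmatrix}0&z_j\\-z_j&0\end{smallmatrix}\big]$. By \eqref{gen},
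\[
\diag\big(e^A\,p(z_1+f_1f_2,\dots,z_N+f_{2N-1}f_{2N})\big)\in\V_8
\]
for all $z$, all quadratic $A$ and all linear $f_l$. Choose $z$ with $p(z)\ne0$, and put $f_l=0$ for $l>4$. The second factor becomes
\[
p\,\exp\Big(\frac{\partial_1p}{p}f_1f_2+\frac{\partial_2p}{p}f_3f_4\Big)(1+c\,f_1f_2f_3f_4),\qquad
c=\frac{p\,\partial_1\partial_2p-\partial_1p\,\partial_2p}{p^2}.
\]
The exponential can be absorbed into $e^A$. Scaling $f_1$, we see that the vector $c\diag(e^Af_1f_2f_3f_4)$ is tangent at $\diag e^A$ for all $A$ and $f$. Lemma~\ref{lem:tangent} forces $c=0$. The same argument applies to any pair $i\ne j$. There are countably many families of basic sets, so Lemma~\ref{lem:product} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
The definition of $\Lambda$ gives
\[
\int\sum_{T_1\subset T}F(T_1,T\setminus T_1)\,\Lambda(dT)=\int\Lambda(dT_1)\int F(T_1,T_2)\,\Lambda_{\mu|_{B\setminus T_1}}(dT_2).
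\]
Let $\partial\colon\Conf(B)\to\Conf(B)$ be Borel, with $\partial T\subset T$ almost everywhere. It follows that, under $\Lambda$, the conditional law of $T\setminus T_1$ given $\partial T=T_1$ is proportional to
\begin{equation}\label{fibre}
\mathbf 1\{\partial(T_1\cup T_2)=T_1\}\,\Lambda_{\mu|_{B\setminus T_1}}(dT_2).
\end{equation}

Let $W$ be a stopping set and put $\partial T=T\cap W(T)$. The empty configuration is an atom of $\Lambda$, so \eqref{stop} gives $W(\partial T)=W(T)$ almost everywhere. By this identity and by \eqref{stop} for the pair $(T_1,T_2)$, the indicator in \eqref{fibre} equals $\mathbf 1\{T_1\subset W(T_1),\ T_2\cap W(T_1)=\emptyset\}$ almost everywhere. So the conditional measures are elementary, and Theorem~\ref{thm:kernel} applies.

Conversely, let $\mathcal G$ be generated by a function $f$ and preserve the Pfaffian property. By Theorem~\ref{thm:main}, almost every $m_\eta$ is elementary, with data $(T_\eta,\nu_\eta)$. The map $\eta\mapsto T_\eta$ is measurable, because $\delta_{T_\eta}$ is $m_\eta$ conditioned on the least possible cardinality. The measure $m_\eta$ is carried by $f^{-1}(\eta)$ and has an atom at $T_\eta$, so $f(T_\eta)=\eta$. Therefore $\partial T:=T_{f(T)}$ generates $\mathcal G$ modulo null sets, and $\partial T\subset T$ almost everywhere. Put
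\[
U(T_1)=\{x\in B\setminus T_1:\partial(T_1\cup\{x\})=T_1\},\qquad W(T)=B\setminus U(\partial T).
\]
For $T_1=T_\eta$, the measure \eqref{fibre} is proportional to $\Lambda_{\nu_\eta}$. Comparing them on configurations with at most one point gives $\nu_\eta=\mu|_{U(T_1)}$. Hence the indicator in \eqref{fibre} equals $\mathbf 1\{T_2\subset U(T_1)\}$ almost everywhere. This shows that $T\cap W(T)=\partial T$ and $\partial(\partial T\cup(T'\setminus W(T)))=\partial T$ for almost all $T,T'$, which implies \eqref{stop}.
\end{proof}

\section{The sine, Airy and Bessel processes}
In this section $\K$ is a kernel from Example~\ref{ex:classical}. Let $I\subset E$ be a compact interval containing $B$, with $I=B$ if $\beta=1$. We may assume that $I$ is nondegenerate.

\subsection{The form attached to an outcome}
The function $(C\,\#T)^{\#T/2}$ is $\Lambda$-integrable for every $C>0$. Fix $\eta$, outside a $\sigma$-null set, so that all these functions are integrable for $m=m_\eta$ and Lemma~\ref{lem:bayes} holds.

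For a form $\Gamma$, write $\Gamma[\phi_1,\dots,\phi_r]=\sum_J\Gamma(\phi_J)\theta_J$. The exterior product of forms corresponds to the product of these polynomials. If $\Gamma^{(0)}=1$, then $\Gamma$ is pure exactly when $\Gamma=\exp\Gamma^{(2)}$. Purity is preserved by pointwise limits and by multiplication by exponentials of $2$-forms. It is also preserved by the operation
\begin{equation}\label{contract}
\Gamma\longmapsto\Gamma+\Gamma(\chi,\tilde\chi,\,\cdot\,),
\end{equation}
as follows from \eqref{wick} for a unit mass at a fictitious point with modes $\chi,\tilde\chi$. Again by \eqref{wick}, a pure form satisfies, for every tuple $u$ of even length,
\begin{equation}\label{four}
\Gamma(u)\Gamma(uabcd)=\Gamma(uab)\Gamma(ucd)-\Gamma(uac)\Gamma(ubd)+\Gamma(uad)\Gamma(ubc).
\end{equation}

Treat each $\phi\in C^1(I)$ as an extra mode, with $\pr{t^1,\phi}=\phi(t)$ and $\pr{t^2,\phi}=\phi'(t)$ for $t\in I$, and with zero pairing between extra modes. For a bounded kernel $\mathbb L$ on $I$, with minors $\Omega^{\mathbb L}$, define
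\[
\Gamma_{\mathbb L}(\phi_1,\dots,\phi_{2k})=\int\Omega^{\mathbb L}_{-\mu_B}(T\,\phi_1\dots\phi_{2k})\,m(dT),\qquad\Gamma=\Gamma_\K .
\]
By Hadamard's inequality, a Pfaffian of order $2n$ with entries bounded by $M$ is at most $(2nM^2)^{n/2}$ in modulus. So $\Gamma_{\mathbb L}$ is continuous in the $\phi_j\in C^1(I)$, and in $\mathbb L$ for the uniform norm.

For a mode $b$ of a point outside $I$, put $\phi_b(t)=\pr{t^1,b}$. Then $\phi_b\in C^1(I)$ and $\phi_b'(t)=\pr{t^2,b}$. Let $b_1,\dots,b_{2n}$ be the modes of distinct points $x_1,\dots,x_n\notin I$. By \eqref{gen},
\begin{equation}\label{outer}
\sum_J\theta_J\int\Omega_{-\mu_B}(T\,b_J)\,m(dT)=e^A\,\Gamma[\phi_{b_1},\dots,\phi_{b_{2n}}].
\end{equation}
By Lemma~\ref{lem:bayes}, $\Gamma^{(0)}=Z_\eta$, and applying $\diag$ to \eqref{outer} gives $Z_\eta$ times the vector of conditional correlation functions. This vector is continuous in the distinct points $x_j$.

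\begin{lem}\label{lem:compute}
The form $\Gamma$ is nonzero. If $\beta=4$ and $\Gamma$ is pure, then $m$ is elementary. If $\beta=1$, then $\Gamma$ is pure if and only if $\mathcal M_m$ is pure.
\end{lem}

\begin{proof}
By \eqref{wick} for the fictitious point, the operation \eqref{contract} takes $\Gamma_{\mathbb L}$ to the form attached to the kernel $\mathbb L-\mathcal D(\chi\otimes\tilde\chi-\tilde\chi\otimes\chi)$. Antisymmetric polynomials approximate $\kappa$ in $C^2(I^2)$. So each of $\Gamma$ and $\Gamma_{\K_0}$ is a limit of forms obtained from the other by such operations. In particular, one of them is zero, or pure, exactly when the other is. We compute $\Gamma_{\K_0}$ from \eqref{gen}, writing $\Phi(t)=i\sum_j\phi_j(t)\theta_j$.

If $\beta=4$, then $\K_0=0$ and
\[
\Gamma_{\K_0}[\phi_1,\dots,\phi_r]=\exp\Big(-\int_B\Phi\Phi'\Big)\int\prod_{t\in T}\Phi(t)\Phi'(t)\;m(dT).
\]
Take $\Phi(t)=\sum_{j\le N}h_j(t)(\theta_{2j-1}+t\theta_{2j})$, where the $h_j$ are smooth and have disjoint supports. Then $\Phi\Phi'=\sum_jh_j^2\,\theta_{2j-1}\theta_{2j}$. The last integral equals $p(\theta_1\theta_2,\dots,\theta_{2N-1}\theta_{2N})$, where $p$ has the coefficients
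\[
p_S=\int_{\#T=\#S}\ \prod_{j\in S}\sum_{t\in T}h_j(t)^2\;m(dT).
\]
For suitable $h_j$ this is nonzero. If $\Gamma$ is pure, the operations \eqref{contract} show that $p(z_1+\theta_1\theta_2,\dots,z_N+\theta_{2N-1}\theta_{2N})$ is pure for all $z$. Then \eqref{four} gives \eqref{prod}. Let the $h_j^2$ increase to the indicators of disjoint open subsets of $I$. Lemma~\ref{lem:product}, applied on $I$, shows that $m$ is elementary.

Let $\beta=1$ and $B=[t_-,t_+]$. Adjoin an element $\gamma$ that anticommutes with the $\theta_j$ and satisfies $\gamma^2=-\frac12$. Let $[\,\cdot\,]_0$ denote the part of an expression that is free of $\gamma$. For the kernel $\K_0$, the Pfaffian of $2l$ increasingly ordered modes of the type $t^1$ is $(-\frac12)^l=\gamma^{2l}$. So for $u=t_1\dots t_n$ with $t_1<\dots<t_n$, the sum over $v$ in \eqref{gen} equals
\[
[\mathbf n(t_1)\cdots\mathbf n(t_n)]_0,\qquad\mathbf n(t)=(\gamma+\Phi(t))\,\Phi'(t).
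\]
Summing the series $\Omega_{-\mu_B}$ replaces this by
\[
[\,U(t_-,t_1)\,\mathbf n(t_1)\,U(t_1,t_2)\cdots\mathbf n(t_n)\,U(t_n,t_+)\,]_0,
\]
where $\partial_tU(s,t)=-U(s,t)\mathbf n(t)$ and $U(s,s)=1$. Using $\Phi(t)^2=0$, one checks that
\begin{gather*}
U(s,t)=(1+\gamma\Phi(s))\exp\Big(-\frac12\int_s^t\Phi\Phi'\Big)(1-\gamma\Phi(t)),\\
(1-\gamma\Phi(t))\,\mathbf n(t)\,(1+\gamma\Phi(t))=\gamma\Phi'(t).
\end{gather*}
Put $\Xi=\Phi'(t_1)\cdots\Phi'(t_n)$. Apart from the factor $\exp(-\frac12\int_B\Phi\Phi')$, we are left with
\begin{multline*}
\big[(1+\gamma\Phi(t_-))\,\gamma\Phi'(t_1)\cdots\gamma\Phi'(t_n)\,(1-\gamma\Phi(t_+))\big]_0\\
=\begin{cases}2^{-n/2}\big(1-\frac12\Phi(t_-)\Phi(t_+)\big)\,\Xi,&n\text{ even},\\
2^{-(n+1)/2}\big(\Phi(t_-)+\Phi(t_+)\big)\,\Xi,&n\text{ odd}.\end{cases}
\end{multline*}
Set $H(t)=\Phi'(t)/\sqrt2$ and $H(*)=(\Phi(t_-)+\Phi(t_+))/\sqrt2$. With products in increasing order, we obtain
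\[
\Gamma_{\K_0}[\phi_1,\dots,\phi_r]=\exp\Big(-\frac12\int_B\Phi\Phi'-\frac12\Phi(t_-)\Phi(t_+)\Big)\int\prod_{t\in\widehat T}H(t)\;m(dT).
\]
The map $\phi\mapsto(\phi(t_-)+\phi(t_+),\phi')$ is an isomorphism of $C^1(B)$ onto $C(B\sqcup\{*\})$. Under a multiple of this map, the last integral is the form $\mathcal M_m$. Testing on functions with disjoint supports shows that $\mathcal M_m\neq0$. The lemma follows.
\end{proof}

\subsection{Behaviour far from $B$}
It remains to prove that a Pfaffian conditional law forces $\Gamma$ to be pure. Far from $B$, the conditional law is a small perturbation of the sine process. We will see that a failure of purity then produces a tangent vector forbidden by Lemma~\ref{lem:tangent}.

Near $+\infty$ we use the coordinate $\xi=\frac23x^{3/2}$ in the Airy case and $\xi=x$ otherwise. The modes are $\xi^1=x^1$ and $\xi^2=(dx/d\xi)\,x^2$, so that Pfaffians give correlation functions with respect to $d\xi$. For distinct real $u_1,\dots,u_n$ and large $R\in2\pi\Z$, consider the points $\xi=R+u_j$. Let $b_1,\dots,b_{2n}$ be their modes and let $A_R$ be the corresponding quadratic polynomial in \eqref{outer}. For a form $N$ on $C^1(I)$ put $N_R=N[\phi_{b_1},\dots,\phi_{b_{2n}}]$. By Lemma~\ref{lem:asym}, $A_R\to A_\infty$, where $A_\infty$ is formed from the sine kernel with the same $\beta$ at $u_1,\dots,u_n$.

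Let $\mathcal E$ be the span of the functions $1$ and $u^de^{\pm iu}$, $d\ge0$.

\begin{lem}\label{lem:leading}
Let $N\ne0$ be a continuous form on $C^1(I)$ with $N^{(0)}=0$. There are $\varrho>0$, linearly independent $g_1,\dots,g_r\in\mathcal E$ and an even polynomial $Q\ne0$ such that, for all $n$ and all $u_1,\dots,u_n$,
\[
R^\varrho N_R\to Q(f_1,\dots,f_r),\qquad f_l=i\sum_j\big(g_l(u_j)\theta_{2j-1}+g_l'(u_j)\theta_{2j}\big).
\]
If $N^{(2)}=0$, then $Q$ has no terms of degree less than $4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:asym}, with $\alpha_0=s_0=0$,
\[
\phi_{(R+u)^1}\sim\sum_{j\ge0}e_j\,e^{is_ju}R^{-\alpha_j}(1+u/R)^{-\alpha_j}.
\]
Substitute this into the $2k$ arguments of $N^{(2k)}$, with independent variables $v_1,\dots,v_{2k}$ in place of $u$. We get an asymptotic series $\sum R^{-\varrho}N_{\varrho,k}(v)$ over $\varrho\in\frac16\Z_{\ge0}$, whose coefficients are antisymmetric elements of $\mathcal E^{\otimes2k}$. Using the second mode in some argument amounts to differentiating in the corresponding variable. Since $N$ is alternating, $e_0$ occurs at most once in a nonzero term. Hence $N_{\varrho,k}=0$ when $6\varrho<2k-1$.

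We claim that some $N_{\varrho,k}$ is nonzero. The $e_j$ span a dense subspace, so $N(e_{j_1},\dots,e_{j_{2k}})\ne0$ for some tuple. Fix its frequencies $(s_{j_1},\dots,s_{j_{2k}})$ and its total exponent $\alpha=\sum_l\alpha_{j_l}$. Summing over all tuples with these data, form the function
\[
\sum N(e_{j_1},\dots,e_{j_{2k}})\prod_l(1+v_l)^{-\alpha_{j_l}}.
\]
It is not identically zero, since different tuples give different monomials in the $1+v_l$. So it has a nonzero homogeneous Taylor term at $v=0$, of some degree $d$. This term is exactly the component of $N_{\alpha+d,k}$ with the given frequencies and with polynomial degree $d$. The claim follows.

Take the least $\varrho$ for which some $N_{\varrho,k}$ is nonzero. Only finitely many $k$ occur. Express the $N_{\varrho,k}$ through exterior products of finitely many independent $g_l\in\mathcal E$. This defines $Q$.
\end{proof}

Now work with the sine kernel. Adjoin $g_1,\dots,g_r$ as modes, with $\pr{g_l,x^1}=g_l(x)$, $\pr{g_l,x^2}=g_l'(x)$ and $\pr{g_l,g_{l'}}=0$. Let $\mathcal A$ consist of these modes and of the $2n$ modes of $u_1,\dots,u_n$. Call a finitely supported complex measure $\lambda\ne0$ on $(\max_ju_j,\infty)$ \emph{allowed} if $\Omega_\lambda(\emptyset)\neq0$. For such $\lambda$ put $\pr{a,b}_\lambda=\Omega_\lambda(ab)/\Omega_\lambda(\emptyset)$.

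\begin{lem}\label{lem:open}
The matrices $[\pr{a,b}_\lambda]_{a,b\in\mathcal A}$, with $\lambda$ allowed, fill a nonempty open subset of the space of complex antisymmetric matrices.
\end{lem}

\begin{proof}
For real $z$ let $\kappa_z(x)=c_\beta\kappa(z,x)-\varepsilon_\beta/2$. It is an entire function, and for $x>z$ we have $\pr{z^1,x^1}=\kappa_z(x)$ and $\pr{z^2,x^1}=-\kappa_z'(x)$. The derivative $\kappa'_z$ lies in the differential field $\F=\C(x,e^{ix})$. Its coefficient of $e^{ix}$ is a nonzero multiple of $1/(x-z)$. In particular, the $\kappa_z'$ are linearly independent over $\C$ modulo $\mathcal E$.

\emph{Step 1. The $\kappa_z$ are linearly independent over $\F$ modulo $\F$.} We use Ostrowski's classical argument \cite{Ost}. Take a shortest relation $\sum r_z\kappa_z\in\F$, with one coefficient equal to $1$. Differentiation gives a shorter one, so all $r_z$ are constants. Thus $\sum r_z\kappa_z'$ has a primitive in $\F$. Expand this primitive as a formal Laurent series in $e^{ix}$ over $\C(x)$, and let $h$ be the coefficient of $e^{ix}$. Then $h'+ih$ has a simple pole. This is impossible for rational $h$.

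\emph{Step 2. The functions $F_a$.} For $a$ in the formal linear span of $\mathcal A$ and for large $x$, put $F_a(x)=\pr{a,x^1}_\lambda$. Then $F_a'(x)=\pr{a,x^2}_\lambda$. By \eqref{dyson},
\begin{equation}\label{Fa}
F_a(x)=\pr{a,x^1}-\sum_z\lambda\{z\}\big(\pr{a,z^1}_\lambda\,\kappa_z'(x)+\pr{a,z^2}_\lambda\,\kappa_z(x)\big).
\end{equation}
The first term is a combination of the $\kappa_{u_j}$, $\kappa'_{u_j}$ and $g_l$. In particular $F_a'\in\F$.

The map $a\mapsto F_a'$ is injective. Indeed, suppose that $F_a$ is constant. By the two independence statements, the coefficients of all the $\kappa_z$ and $\kappa_z'$ in \eqref{Fa} vanish. So $a$ is a combination $g$ of the $g_l$, we have $F_a=g$, and $\pr{a,z^j}_\lambda=0$ on the support of $\lambda$. Then \eqref{dyson} gives $g(z)=\pr{a,z^1}_\lambda=0$ on this support. The constant $g$ is therefore zero, and $a=0$.

\emph{Step 3. The choice of $\lambda$.} Let $C_{za}$ be the coefficient of $\kappa_z$ in $F_a$, $a\in\mathcal A$. Choose an allowed $\lambda$ for which the matrix $C$ has maximal rank. We claim that $C$ is injective. Otherwise take $a\ne0$ in its kernel, and a large $z$ with $F_a'(z)\ne0$. Replace $\lambda$ by $\lambda+t\delta_z$ and let $t\to0$. The old rows of the new matrix converge to those of $C$. By \eqref{Fa}, the new row divided by $-t$ converges to $(F_b'(z))_b$, which does not annihilate $a$. So the rank increases for small $t\ne0$, a contradiction.

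\emph{Step 4. Submersion.} By \eqref{add} and \eqref{wick},
\[
\frac d{dt}\Big|_{t=0}\pr{a,b}_{\lambda+t\delta_x}=F_a'(x)F_b(x)-F_a(x)F_b'(x).
\]
We claim that these matrices, for large $x$, span all antisymmetric matrices. Suppose that $\sum_{a,b}c_{ab}F_aF_b'=0$ with $c$ antisymmetric. Step 1 gives $\sum_aC_{za}\sum_bc_{ab}F_b'=0$ for every $z$. Step 3 then gives $\sum_bc_{ab}F_b'=0$ for every $a$, and Step 2 gives $c=0$. Hence, for suitable $x_1,\dots,x_l$, the matrix attached to $\lambda+\sum_jt_j\delta_{x_j}$ is a submersive function of $(t_j)$ at $0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:classical} and Corollary \ref{cor:count}}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
\emph{Step 1. From the sine kernel to all matrices.} Let $g_l$ and $Q=\sum_JQ_J\theta_J$ be as in Lemma~\ref{lem:leading}. To any antisymmetric matrix indexed by $\mathcal A$ attach the vectors
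\[
p=\big(\Pf(u_S)\big)_S,\qquad v=\Big(\sum_JQ_J\Pf(g_J\,u_S)\Big)_S,\qquad S\subset\{1,\dots,n\}.
\]
If the pairings among the $g_l$ vanish, then \eqref{gen} gives $p=\diag e^A$ and $v=\diag(e^AQ(f))$, and all quadratic $A$ and linear $f_l$ arise in this way.

Suppose that $v$ is tangent at $p$ for the matrices given by the sine kernel, for all $n$ and all distinct $u_1,\dots,u_n$. We claim that $v$ is then tangent at $p$ for every antisymmetric matrix.

Let $\lambda=\sum_{j=n+1}^{n+l}t_j\delta_{u_j}$ be allowed. Consider the linear map from $\C^{2^{n+l}}$ to $\C^{2^n}$ given by
\[
p\longmapsto\Big(\sum_{S'\subset\{n+1,\dots,n+l\}}p_{S\cup S'}\prod_{j\in S'}t_j\Big)_S .
\]
By \eqref{wick} it sends a dense subset of $\V_{n+l}$ into $\V_n$. So it sends $\V_{n+l}$ into $\V_n$, and tangent vectors to tangent vectors. Apply it to the pair $(p,v)$ of the points $u_1,\dots,u_{n+l}$. The effect is to replace $\Pf$ by $\Omega_\lambda$. By \eqref{wick}, the result is $\Omega_\lambda(\emptyset)$ times the pair attached to $[\pr{a,b}_\lambda]$. Since $\V_n$ is a cone, tangency holds for this matrix. Tangency is a system of polynomial equations on the matrix, so Lemma~\ref{lem:open} proves the claim. The same argument applies to the property $v=0$.

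\emph{Step 2. We have $Z_\eta>0$.} Otherwise $\Gamma^{(0)}=0$, and $\diag(e^{A_R}\Gamma_R)=0$ by Lemma~\ref{lem:bayes} and continuity. By Lemma~\ref{lem:compute} we may apply Lemma~\ref{lem:leading} to $N=\Gamma$. Letting $R\to\infty$ gives $v=0$ for the sine matrices. By Step 1, $\diag(e^AQ(f))=0$ for all $n$, $A$ and $f$. This is false, since we can take $A=0$ and arrange $Q(f)=\theta_1\cdots\theta_{2k}$. So the law of $Y$ is equivalent to $\sigma$.

\emph{Step 3. Necessity.} Suppose that the conditional law is Pfaffian but $\Gamma$ is not pure. Write
\[
\Gamma/Z_\eta=e^{\Delta}(1+N),\qquad\Delta=\Gamma^{(2)}/Z_\eta .
\]
Then $N\ne0$ is a continuous form with $N^{(0)}=N^{(2)}=0$. Apply Lemma~\ref{lem:leading} to it. We have $\Delta_R\to0$, because $\phi_{\xi^1}\to e_0$, $\phi_{\xi^2}\to0$ and $\Delta$ is alternating. Put
\[
p_R=\diag e^{A_R+\Delta_R},\qquad v_R=\diag\big(e^{A_R+\Delta_R}R^\varrho N_R\big).
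\]
These converge to the vectors $p$ and $v$ of the sine matrix. By definition $p_R\in\V_n$. By \eqref{inV}, \eqref{outer} and continuity, $p_R+R^{-\varrho}v_R\in\V_n$. So for every polynomial $G$ vanishing on $\V_n$,
\[
0=R^\varrho\big(G(p_R+R^{-\varrho}v_R)-G(p_R)\big)\longrightarrow dG_p(v).
\]
By Step 1, $\diag(e^AQ(f))$ is tangent at $\diag e^A$ for all $n$, $A$ and $f$. This contradicts Lemma~\ref{lem:tangent}. Hence $\Gamma$ is pure, and Lemma~\ref{lem:compute} gives (i) or (ii).

\emph{Step 4. Sufficiency.} For $\beta=4$ use Theorem~\ref{thm:kernel}. For $\beta=1$, if $\mathcal M_m$ is pure, then $\Gamma=Z_\eta e^\Delta$ by Lemma~\ref{lem:compute}. By \eqref{outer}, the conditional law on $E\setminus B$ is Pfaffian with kernel $\K_{ij}(x,y)+\Delta(\phi_{x^i},\phi_{y^j})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Apply Theorem~\ref{thm:classical} to the indicator of the event. The measure $m$ is proportional to the restriction of $\Lambda$ to $\{\#T\in\mathcal N\}$. If it is elementary, then $T=\emptyset$, and $\nu$ is $0$ or $\mu_B$. This settles $\beta=4$.

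Let $\beta=1$. In \eqref{scalar}, take $a(*,t)=c$ and $a(s,t)=b$ for $s<t$ in $B$. This gives $F(T)=c^{\#T\bmod2}\,b^{\lfloor\#T/2\rfloor}$. The choices $b,c\in\{0,1\}$ yield four of the six sets. Dividing by $c$ and letting $c\to\infty$ yields the other two.

Conversely, suppose that $\mathcal M_m$ is pure. Let $h_0$ be the indicator of $*$, and let $h_1,h_2,\dots$ have integral $1$ and consecutive disjoint supports in $B$. Put $a_n=\mathbf 1\{n\in\mathcal N\}$. Up to a common factor, $\mathcal M_m(h_J)=a_{\#(J\setminus\{0\})}$. So \eqref{four} gives
\[
a_na_{n+4}=a_{n+2}^2\quad(n\ge0),\qquad a_0a_3=a_1a_2 .
\]
By the first relation, $\mathcal N$ meets each parity class in the empty set, in its least element, or in the whole class. This leaves eight nonempty sets. The second relation excludes $2\Z_{\ge0}\cup\{1\}$ and $\{0\}\cup(2\Z_{\ge0}+1)$.
\end{proof}

\appendix

\section{Fredholm Pfaffian minors}\label{app:minors}
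Fredholm Pfaffians were introduced by Rains \cite[Section 8]{Rains}. We give proofs of the facts that we use, since no trace class assumption is available.

\begin{lem}\label{lem:conv}
Let $\lambda$ be a finite positive measure such that $\|\K(s,s)\|\in L^1(\lambda)$ and $\|\K\|\in L^2(\lambda^{\otimes2})$. Let $w$ be a word of even length whose modes $a$ satisfy $\pr{a,s^j}\in L^2(\lambda(ds))$. Then, for every $C>0$,
\[
\sum_k\frac{C^k}{k!}\int|\Pf(w\,s_1\dots s_k)|\,d\lambda^{\otimes k}<\infty .
\]
\end{lem}

\begin{proof}
Group the modes of $w$ in pairs, and treat each pair as a new point of unit mass. This reduces the claim to $w=\emptyset$. By scaling, we may assume that $\lambda$ is a probability measure.

Fix $\epsilon>0$. By truncation, write $\K=\K'+\K''$ with $\|\K'\|\le M$, where $\|\K''\|$ has norm at most $\epsilon$ both in $L^2(\lambda^{\otimes2})$ and in $L^1$ on the diagonal. The Pfaffian of a sum is a signed sum, over the subsets of the $2k$ modes, of the $\K''$-Pfaffian of the subset times the $\K'$-Pfaffian of its complement.

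For a subset of size $2l$, the second factor is at most $(M\sqrt{2k})^{k-l}$, by Hadamard's inequality. The first factor has at most $(2k)^l$ terms. Each term is a product over the $l$ edges of a graph on $s_1,\dots,s_k$ whose components are loops, paths and cycles. By the Cauchy--Schwarz inequality, its modulus has integral at most $\epsilon^l$. Therefore
\[
\int|\Pf(s_1\dots s_k)|\,d\lambda^{\otimes k}\le4^k\big(M\sqrt{2k}+2k\epsilon\big)^k .
\]
Since $k!\ge(k/e)^k$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}
Let $\lambda,\lambda'$ be complex measures dominated by a measure as in Lemma~\ref{lem:conv}, and let all modes below satisfy the assumption of that lemma. Then
\begin{gather}
\Omega_{\lambda+\lambda'}(w)=\sum_k\frac1{k!}\int\Omega_\lambda(w\,s_1\dots s_k)\,d\lambda'^{\otimes k},\label{add}\\
\Omega_\lambda(w)^{n-1}\,\Omega_\lambda(w\,a_1\dots a_{2n})=\Pf[\Omega_\lambda(w\,a_ia_j)]_{i,j=1}^{2n},\label{wick}\\
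\Omega_\lambda(ab)=\Omega_\lambda(\emptyset)\pr{a,b}+\int\big(\Omega_\lambda(as^1)\pr{s^2,b}-\Omega_\lambda(as^2)\pr{s^1,b}\big)\,\lambda(ds).\label{dyson}
\end{gather}
\end{lem}

\begin{proof}
Formula \eqref{add} is the binomial theorem, and \eqref{dyson} is the expansion of each Pfaffian along the row of $b$. For $\lambda=0$, formula \eqref{wick} is the classical Pfaffian analogue of Sylvester's identity; see \cite{Knuth}.

Let $\lambda=\sum_{j\le k}t_j\delta_{z_j}$ with all $t_j\ne0$. Then $\Omega_\lambda(w)$ equals $t_1\cdots t_k$ times the Pfaffian of $w\,z_1\dots z_k$ in which $t_j^{-1}$ has been added to the entry pairing the two modes of the appended point $z_j$. So \eqref{wick} again follows from Sylvester's identity.

For general $\lambda$, the part of degree $k$ in $\lambda$ of the difference of the two sides is $\int\Psi_k\,d\lambda^{\otimes k}$, where $\Psi_k$ is a symmetric function that does not depend on $\lambda$. In the finitely supported case, the coefficient of $t_1\cdots t_k$ is $k!\,\Psi_k(z_1,\dots,z_k)$. Hence $\Psi_k=0$.
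\end{proof}

\section{Asymptotics of the classical kernels}
We use the coordinate $\xi$ of Section 4. In all three cases, $\psi$ has an asymptotic expansion $\psi_++\psi_-$, where
\[
\psi_\pm=e^{\pm i\xi}\,\xi^{-\delta}\sum_{k\ge0}c_k^\pm\xi^{-k},\qquad c_0^\pm\ne0,
\]
and $\delta=0,\frac16,\frac12$ in the sine, Airy and Bessel cases respectively. The expansion holds in a sector around the positive axis and can be differentiated. The leading terms are $\pi^{-1/2}x^{-1/4}\cos(\xi-\frac\pi4)$ for $\operatorname{Ai}(-x)$ and $(2/\pi x)^{1/2}\cos(x-\frac{\pi\alpha}2-\frac\pi4)$ for $J_\alpha(x)$; see \cite[\S\S9.7, 10.17]{DLMF}.

\begin{lem}\label{lem:asym}
{\rm(a)} In the coordinate $\xi$, the matrix $\K(R+u,R+v)$ converges, as $R\to\infty$, to the sine kernel with the same $\beta$ at $(u,v)$.

{\rm(b)} As $\xi\to\infty$, there is an asymptotic expansion in $C^1(I)$,
\[
\phi_{\xi^1}\sim e_0+\sum_{j\ge1}e_j\,\xi^{-\alpha_j}e^{is_j\xi},
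\]
whose termwise derivative is the expansion of $\phi_{\xi^2}=\partial_\xi\phi_{\xi^1}$. The pairs $(\alpha_j,s_j)\in\frac16\Z_{>0}\times\{\pm1\}$ are distinct, and the $e_j$ span a dense subspace of $C^1(I)$.
\end{lem}

\begin{proof}
(a) Write $x=x(\xi)$. The leading terms above give
\[
K_\beta\big(x(R+u),x(R+v)\big)\,x'(R+v)\longrightarrow\frac{\sin(u-v)}{\pi(u-v)},
\]
locally uniformly for complex $u\ne v$. The rank one term does not contribute, because in the Airy and Bessel cases $\psi(x(\xi))x'(\xi)\to0$ and the primitive of $\psi$ stays bounded. By Cauchy's formula, the convergence extends to $u=v$ and to derivatives. Integration in $v$ gives the convergence of $\kappa$, and antisymmetry gives the remaining entry.

(b) For $t\in I$ and large $y=x(\xi)$,
\[
\partial_\xi\phi_{\xi^1}(t)=c_\beta K_\beta(t,y)\,x'(\xi),\qquad K_\beta(t,y)=P_0(t,y)\psi(y)+P_1(t,y)\psi'(y).
\]
Here $P_0$ and $P_1$ are convergent power series in $1/y$ with coefficients in $C^1(I)$. The series $P_1$ has no constant term, and in the sine case neither has $P_0$. So $\partial_\xi\phi_{\xi^1}$ has an expansion in the functions $\xi^{-\alpha}e^{\pm i\xi}$ with $\alpha\in\frac16\Z_{>0}$. Repeated integration by parts gives the expansion of $\phi_{\xi^1}$.

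Let $\ell$ be a continuous functional on $C^1(I)$ that annihilates all the $e_j$. Then
\[
\ell(P_0)\,\psi_\pm+\ell(P_1)\,\psi_\pm'=0
\]
as formal series, for both signs. The Wronskian of $\psi_+$ and $\psi_-$ is nonzero, so $\ell$ annihilates all coefficients of $P_0$ and $P_1$. Up to sign, these include $t^k\psi(t)$ and $t^k\psi'(t)$ for all $k\ge0$ in the sine and Airy cases. In the Bessel case they include $t^{2k+1}\psi(t)$ and $t^{2k+2}\psi'(t)$.

Polynomials in $t$ are dense in $C^1(I)$, and so are polynomials in $t^2$ when $I\subset(0,\infty)$. Hence $\ell$ vanishes on the ideal generated by $\psi$ and $\psi'$. These functions have no common zero, because $\psi$ is a nonzero solution of a second order linear equation that is regular on $I$. So the ideal is all of $C^1(I)$, and $\ell=0$.
\end{proof}

\end{document}
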